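\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Spectral measures on $\Qp$]{Spectral measures on $\Qp$: a counterexample to the classification, and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of R.~Shi, \emph{On $p$-adic spectral measures} (arXiv:2002.07559), asserts that a probability measure on $\Qp$ is spectral if and only if it is homogeneous. We show that this is false for every prime $p$. A spectral measure can give arbitrary masses to the balls of a given radius, and its support can be all of $\Qp$. We then give short, self-contained proofs of what can be saved. A measure is homogeneous if and only if it is spectral, has compact support, and gives every ball rational mass. The original statement also holds for every measure that is not singular continuous.
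\end{abstract}

\maketitle

\section{Introduction}

Let $\chi(x)=e^{2\pi i\{x\}}$ be the standard character of $\Qp$, and put $e_\lambda(x)=\chi(\lambda x)$. A Borel probability measure $\mu$ on $\Qp$ is \emph{spectral}, with \emph{spectrum} $\Lambda\subset\Qp$, if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$.

A \emph{ball of level} $n\in\mathbb Z$ is a coset of $p^n\Zp$. It is the union of $p$ balls of level $n+1$, its \emph{children}. A measure \emph{splits} at level $n$ if every ball of level $n$ divides its mass equally among its children. It is \emph{unbranched} at level $n$ if every such ball gives all its mass to one child. A probability measure is \emph{homogeneous} if it has compact support and, at each level, either splits or is unbranched. Every ball then has mass $0$ or a power of $1/p$.

The homogeneous measures on $\Zp$ are the measures $\nu_{\mathbb I,\mathbb J}$ of \cite{Shi}, where $\mathbb I$ and $\mathbb J$ are the splitting and the unbranched levels $n\ge0$. The homogeneous measures on $\Qp$ are their translates and dilates.

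\subsection*{Previous results}
Fan, Fan and Shi \cite{FFS} proved that the uniform measure on a compact open set or a finite set is spectral exactly when it is homogeneous. They also constructed the singular homogeneous spectral measures. The case of the finite group $\mathbb Z/p^n\mathbb Z$ goes back to \L aba \cite{La}. Fan, Fan, Liao and Shi \cite{FFLS} treated all Borel sets of positive finite Haar measure, proving Fuglede's conjecture in $\Qp$. Their proof uses distributions and the Colombeau algebra. With the same tools, Shi stated the following.

\begin{claim}[{\cite[Theorem 1.1]{Shi}}]
A probability measure on $\Qp$ is spectral if and only if it is homogeneous.
\end{claim}

I know of no other proof of the Claim and of no earlier counterexample.

\subsection*{What is new}
The aim of this work was a simpler proof of the Claim at full strength. \textbf{No such proof exists, because the Claim is false.}

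\begin{thm}\label{A}
Let $p$ be any prime and let $q\ge3$ be a power of $p$. Assign to the cosets $C$ of $\Zp$ in $\Qp$ arbitrary weights $m_C\ge0$ with sum $1$. Then there is a probability measure $\mu$ with $\mu(C)=m_C$ for all $C$ and with spectrum
\[
\Lambda=\{0,\ q^{-1},\ q^{-2},\ q^{-3},\dots\}.
\]
Its support is the union of the cosets with $m_C>0$.
\end{thm}

The weights $1/6$ and $5/6$ on two cosets give a compactly supported spectral measure that is not homogeneous. Positive weights on all cosets give a spectral measure with support $\Qp$, which is not even absolutely continuous with respect to any homogeneous measure. After a dilation, Theorem~\ref{A} prescribes the masses of all balls of any one level. So spectral measures are weakly dense among all probability measures on $\Qp$.

The next two theorems repair the Claim. Write $\widehat\mu(\xi)=\int\overline{e_\xi}\,d\mu$.

\begin{thm}\label{B}
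For a probability measure $\mu$ on $\Qp$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is homogeneous.
\item[(b)] $\mu$ is spectral, has compact support, and gives every ball rational mass.
\item[(c)] $\mu$ is spectral, and the zero set of $\widehat\mu$ is a union of spheres centred at $0$.
\end{enumerate}
\end{thm}

For example, the Claim holds for every infinite convolution of uniform measures on finite sets $D_k$ with $\max_{d\in D_k}|d|_p\to0$. Indeed, the support is compact, and the mass of a ball depends on only finitely many factors, so it is rational.

\begin{thm}\label{C}
A spectral measure on $\Qp$ that has an atom, or is not singular with respect to Haar measure, is homogeneous.
\end{thm}

Theorem~\ref{A} is the main new result. In Theorem~\ref{B}, the spectrality of homogeneous measures is from \cite{FFS}. The converse implications are special cases of the Claim that now need a valid proof, and ours is one application of Parseval's identity. Theorem~\ref{C} is essentially known: it amounts to \cite{FFS,FFLS} together with $p$-adic versions of results in \cite{HLL,DL}. What is new there is a one-page proof with no distributions or generalized functions. Section~\ref{error} locates the error in \cite{Shi} and shows that the dimension formulas deduced there also fail.

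No result of the cited papers is used in the proofs. We need only basic measure theory, Plancherel's theorem, and the fact that the primitive roots of unity of a given order are conjugate over $\mathbb Q$.

\subsection*{Notation}
Haar measure $dx$ gives $\Zp$ mass $1$. Put $G_n=\{\xi:|\xi|_p\le p^n\}$. For $\xi\in G_n$, the character $e_\xi$ is constant on balls of level $n$. We write $\ip fg_\mu=\int f\bar g\,d\mu$. For every probability measure $\mu$, the indicators of balls span a dense subspace of $L^2(\mu)$. In particular spectra are countable. A translate of a spectrum is again a spectrum.

\section{The counterexample}

We fix the characters first and build the measure as a Riesz product \cite{R} whose coefficients are functions. Each factor makes the next character correlate with a function that the earlier characters miss. The completeness argument is adapted from the greedy construction of orthonormal bases of unitaries by He, Tang and Zhang \cite{HTZ}, who credit its short form to J.~Peterson. There the measure (a trace) is fixed and the unitaries are chosen; here the roles are reversed.

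\begin{prop}\label{P}
Let $k_0<k_1<\cdots$ be integers, and let $\F_n$ be the $\sigma$-algebra generated by the balls of level $k_n$. Put $u_0=1$, and for $n\ge1$ let $u_n=e_{\lambda_n}$ with $|\lambda_n|_p=p^{k_n}$. Let $\rho$ be a probability measure such that
\begin{equation}\label{hyp}
\int_B u_n\,d\rho=\int_B u_n^2\,d\rho=0\qquad\text{for all $n\ge1$ and all balls $B$ of level $k_{n-1}$.}
\end{equation}
Then there is a probability measure $\mu$, equal to $\rho$ on $\F_0$, for which $(u_n)_{n\ge0}$ is an orthonormal basis of $L^2(\mu)$. Moreover, there are numbers $\gamma_n=o(n)$ with
\begin{equation}\label{close}
e^{-\gamma_n}\rho(B)\le\mu(B)\le e^{\gamma_n}\rho(B)\qquad(B\in\F_n).
\end{equation}
\end{prop}

\begin{proof}
\emph{Construction.} List all balls of $\Qp$ as $A_0,A_1,\dots$. For $n=2^j(2l+1)$ let $g_n=1_{A_j}$ if $A_j\in\F_{n-1}$, and $g_n=0$ otherwise. Thus $g_n=1_{A_j}$ for all large $n$ in an arithmetic progression. Put
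\[
t_n=\frac1{5\sqrt{n\ln(n+2)}},
\]
so that $\sum t_n^2$ diverges along every infinite arithmetic progression. Starting from $\mu_0=\rho$, define
\[
r_n=g_n-\sum_{i=0}^{n-1}\ip{g_n}{u_i}_{\mu_{n-1}}u_i,\qquad
d\mu_n=\bigl(1+t_n\overline{r_n}\,u_n+t_nr_n\overline{u_n}\bigr)\,d\mu_{n-1}.
\]

\emph{Orthogonality.} We show by induction that $\mu_n$ is a probability measure with a bounded $\F_n$-measurable density with respect to $\rho$, and that $u_0,\dots,u_n$ are orthonormal in $L^2(\mu_n)$. This is clear for $n=0$. Assume it for $n-1$.

The function $r_n$ is $\F_{n-1}$-measurable and is orthogonal to $u_0,\dots,u_{n-1}$ in $L^2(\mu_{n-1})$. By the Cauchy--Schwarz and Bessel inequalities, $|r_n|\le1+\sqrt n\le2\sqrt n$ everywhere. So the factor defining $\mu_n$, which is real, lies in $[1-\varepsilon_n,1+\varepsilon_n]$, where
\[
\varepsilon_n=4\sqrt n\,t_n=\frac4{5\sqrt{\ln(n+2)}}<1.
\]
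Hence $\mu_n$ is positive and has a bounded $\F_n$-measurable density.

Let $h$ be bounded and $\F_{n-1}$-measurable. The density of $\mu_{n-1}$ is constant on balls of level $k_{n-1}$. By \eqref{hyp}, therefore, the functions $hu_n$, $h\overline{u_n}$ and $hu_n^2$ have $\mu_{n-1}$-integral zero for every such $h$. Expanding the definition of $\mu_n$ gives
\begin{equation}\label{key}
\int h\,d\mu_n=\int h\,d\mu_{n-1},\qquad
\ip{u_n}h_{\mu_n}=t_n\ip{r_n}h_{\mu_{n-1}}.
\end{equation}
By the first identity, $\mu_n$ is a probability measure and $u_0,\dots,u_{n-1}$ stay orthonormal. By the second, with $h=u_i$ for $i<n$, the unit vector $u_n$ is orthogonal to them. This completes the induction.

By \eqref{key}, $\mu_n=\mu_{n-1}$ on $\F_{n-1}$. Apply Kolmogorov's extension theorem to the digits on each of the countably many balls of level $k_0$. This gives a Borel probability measure $\mu$ equal to $\mu_n$ on $\F_n$ for every $n$. The whole sequence $(u_n)$ is then orthonormal in $L^2(\mu)$. Also \eqref{close} holds with $\gamma_n=-\sum_{i=1}^n\ln(1-\varepsilon_i)$, which is $o(n)$ because $\varepsilon_i\to0$.

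\emph{Completeness.} Let $g$ be the indicator of a ball, and let $d$ be its distance in $L^2(\mu)$ from the closed span of the $u_n$. Whenever $g_n=g$, identity \eqref{key} gives
\[
\ip{u_n}g_\mu=t_n\ip{r_n}g_\mu=t_n\|r_n\|_{L^2(\mu)}^2\ge t_nd^2.
\]
By Bessel's inequality, $1\ge d^4\sum_{n:\,g_n=g}t_n^2$. The series diverges, so $d=0$. Indicators of balls span a dense subspace, so $(u_n)$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $q=p^s$. Take $k_n=sn$, $\lambda_n=q^{-n}$ and $d\rho=\sum_Cm_C1_C\,dx$. For $n\ge1$, translation by $q^{n-1}$ preserves $\rho$ and every ball of level $k_{n-1}$. It multiplies $u_n$ by $e^{2\pi i/q}$ and $u_n^2$ by $e^{4\pi i/q}$. Neither factor is $1$, since $q\ge3$. So \eqref{hyp} holds and Proposition~\ref{P} applies. By \eqref{close}, $\mu$ and $\rho$ have the same support.
\end{proof}

\section{The corrected classification}

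We need one standard fact about roots of unity (compare \cite{La,FFS}).

\begin{lem}\label{L}
Let $\sigma$ be a finite measure on $\Qp$, let $n\in\mathbb Z$, and let $S=\{\xi:|\xi|_p=p^{n+1}\}$.
\begin{enumerate}
\item[(i)] $\sigma$ splits at level $n$ if and only if $\widehat\sigma=0$ on $S$. In that case $\int_Be_\xi\,d\sigma=0$ for all $\xi\in S$ and all balls $B$ of level at most $n$.
\item[(ii)] Suppose $\sigma$ has compact support and gives every ball rational mass. If $\widehat\sigma$ vanishes at one point of $S$, then it vanishes on $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\xi\in S$. On the children of a ball $B$ of level $n$, the values of $e_\xi$ are a constant times the $p$ distinct $p$-th roots of unity. So splitting gives $\int_Be_\xi\,d\sigma=0$. Summing over such balls gives the same for larger balls and for $\Qp$.

Conversely, $\int_{G_n}\chi(\xi y)\,d\xi=p^n1_{p^n\Zp}(y)$, so Fubini's theorem gives
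\[
\int_S\widehat\sigma(\xi)\chi(\xi x)\,d\xi=p^{n+1}\sigma(x+p^{n+1}\Zp)-p^n\sigma(x+p^n\Zp).
\]
If $\widehat\sigma=0$ on $S$, the right side vanishes for all $x$, which means that $\sigma$ splits at level $n$.

(ii) Let $\xi\in S$. On the compact support of $\sigma$, the values of $\overline{e_\xi}$ are powers of $\zeta=e^{2\pi i/p^N}$ for some $N\ge1$. Each level set of $e_\xi$ is a ball. Hence $\widehat\sigma(\xi)=\sum_jc_j\zeta^j$ with $c_j=\sigma\{\overline{e_\xi}=\zeta^j\}\in\mathbb Q$. For a unit $v$ of $\Zp$, the number $\widehat\sigma(v\xi)=\sum_jc_j\zeta^{vj}$ is a Galois conjugate of $\widehat\sigma(\xi)$. So the two vanish together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(a)$\Rightarrow$(b). Only spectrality needs proof. The set $I$ of splitting levels is bounded below, because the support is compact. As in \cite{FFS}, let $\Lambda$ consist of the finite sums $\sum_{i\in I}a_ip^{-i-1}$ with $a_i\in\{0,\dots,p-1\}$. Two distinct elements are at distance $p^{i+1}$ for some $i\in I$, so their characters are orthogonal by Lemma~\ref{L}(i). The set $\Lambda\cap G_n$ has $p^{\#\{i\in I:\,i<n\}}$ elements, and this is also the number of level-$n$ balls of positive mass. By dimension, its characters span all functions in $L^2(\mu)$ that are constant on balls of level $n$. This holds for every $n$, so $\Lambda$ is a spectrum.

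(b)$\Rightarrow$(c). This is Lemma~\ref{L}(ii).

(c)$\Rightarrow$(a). Take a spectrum $\Lambda\ni0$ and put $L_n=\#(\Lambda\cap G_n)$. If $\lambda\in\Lambda$ and $|\lambda|_p=p^{i+1}$, then $\widehat\mu(\lambda)=0$, so $\mu$ splits at level $i$ by (c) and Lemma~\ref{L}(i). Let $B$ be a ball of level $n$. By the same lemma, $\ip{1_B}{e_\lambda}_\mu=0$ for $\lambda\in\Lambda\setminus G_n$. For $\lambda\in G_n$ this coefficient has modulus $\mu(B)$. Parseval's identity therefore reads
\[
\mu(B)=L_n\,\mu(B)^2.
\]
So $L_n$ is finite, and every ball of level $n$ has mass $0$ or $1/L_n$. In particular the support is compact. If $L_{n+1}=L_n$, then $\mu$ is unbranched at level $n$. If $L_{n+1}>L_n$, then some $\lambda\in\Lambda$ has $|\lambda|_p=p^{n+1}$, and $\mu$ splits at level $n$.
\end{proof}

\section{Measures that are not singular continuous}

Step 1 below follows the ideas of \cite{HLL,DL}. Steps 2 and 3 follow the outline of \cite{FFLS}, starting from the identity of Jorgensen and Pedersen \cite{JP}. The products of distributions used in \cite{FFLS} are replaced by a diagonal dominance estimate, as in the usual proof of Wiener's lemma.

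\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Lambda\ni0$ be a spectrum of $\mu$. If $\mu$ has an atom of mass $m$, Parseval's identity for its indicator gives $m=\#\Lambda\cdot m^2$. Then $L^2(\mu)$ is finite-dimensional, so $\mu$ has finite support, and every atom has mass $1/\#\Lambda$. Theorem~\ref{B}(b) applies.

Now let $d\mu=w\,dx+d\mu_s$, with $\mu_s$ singular and $\int w\,dx>0$. Put
\[
L_n=\#(\Lambda\cap G_n),\qquad M_n=\sup_\xi\#\bigl(\Lambda\cap(\xi+G_n)\bigr).
\]

\emph{Step 1: $\mu$ has a bounded density.} Let $B$ be a level-$n$ ball of positive mass. For $\lambda\in\xi+G_n$ we have $|\ip{1_Be_\xi}{e_\lambda}_\mu|=\mu(B)$. So Bessel's inequality shows that $M_n<\infty$ and
\begin{equation}\label{bessel}
\mu(B)\le1/M_n\le1/L_n.
\end{equation}
Choose a Borel set $E$ with $\mu(E)>0=\mu_s(E)$ on which $w$ is bounded. Then $g=w1_E$ lies in $L^1(dx)\cap L^2(dx)$. Parseval's identity for $1_Ee_\xi$ gives $\mu(E)=\sum_\lambda|\widehat g(\lambda-\xi)|^2$. Integrating over $\xi\in G_n$ and using Plancherel's theorem, we get
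\[
p^n\mu(E)=\int|\widehat g(\eta)|^2\,\#\bigl(\Lambda\cap(\eta+G_n)\bigr)\,d\eta\le M_n\int g^2\,dx.
\]
With \eqref{bessel}, this bounds $\mu$ by a fixed multiple of Haar measure on all balls, hence on all open sets and all Borel sets. So $\mu_s=0$ and $w$ is bounded. By Plancherel's theorem, $F=|\widehat\mu|^2$ is integrable and
\[
\varphi(t):=\int F(\eta)\chi(t\eta)\,d\eta=\int w(x+t)w(x)\,dx.
\]

Let $I$ be the set of levels at which $\mu$ is not unbranched.

\emph{Step 2: $L_{i+1}=pL_i$ for $i\in I$.} Some ball of level $i$ has two children of positive mass, so
\[
\int_{|t|_p=p^{-i}}\varphi(t)\,dt=(\mu\times\mu)\{(x,y):|x-y|_p=p^{-i}\}>0.
\]
Fix $t$ with $|t|_p=p^{-i}$ and $\varphi(t)>0$. For $n>i$ and each coset $C$ of $G_n$, put
\[
a(C)=\int_CF(\eta)\chi(t\eta)\,d\eta,\qquad K(C)=\sum_{\lambda\in\Lambda\cap C}\chi(t\lambda).
\]
Note that $\sup|K|\le M_n<\infty$. Parseval's identity for $e_\xi$ gives $\sum_\lambda F(\xi-\lambda)=1$. Multiply by $\chi(t\xi)$ and integrate over $\xi\in C$. Since $n>i$, the right side becomes $0$, and so
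\[
\sum_{D\in\Qp/G_n}a(D)K(C-D)=0\qquad\text{for every }C.
\]
Isolating the term $D=G_n$ and taking the supremum over $C$, we obtain
\[
|a(G_n)|\,\sup|K|\le\sup|K|\int_{\Qp\setminus G_n}F(\eta)\,d\eta.
\]
As $n\to\infty$, $a(G_n)\to\varphi(t)>0$ while the last integral tends to $0$. Hence $K\equiv0$ for large $n$.

For such $n$, the Fourier transform of the counting measure on $\Lambda\cap G_n$ vanishes at $-t$. By both parts of Lemma~\ref{L}, that measure splits at level $-i-1$. The ball $G_{i+1}\subset G_n$ has this level, and $G_i$ is one of its children. So $L_{i+1}=pL_i$.

\emph{Step 3: counting.} The numbers $L_n$ are finite, nondecreasing and at least $1$. By Step 2, $I$ is bounded below and
\[
P_n:=p^{\#\{i\in I:\,i<n\}}\le L_n.
\]
Two distinct points of the support of $\mu$ are at distance $p^{-i}$ for some $i\in I$, so the support lies in one ball. It follows that at most $P_n$ balls of level $n$ have positive mass. By \eqref{bessel}, each has mass at most $1/P_n$. The total mass is $1$, so each has mass exactly $1/P_n$. Thus $\mu$ splits at every level in $I$, and it is unbranched at the other levels by definition.
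\end{proof}

\section{The error in the original proof, and the dimension formulas}\label{error}

\subsection*{The error}
Write $\mathcal Z_f$ for the complement of the support of a distribution $f$. Proposition 5.2 of \cite{Shi} asserts that if $f\ge0$ and $f\cdot g=h$, then $\mathcal Z_h\subset\mathcal Z_f\cup\mathcal Z_g$. The product is defined by
\[
\ip{f\cdot g}\phi=\lim_{k\to\infty}\ip g{(f*\theta_k)\phi},\qquad\theta_k=p^k1_{p^k\Zp}.
\]
Take $f(x)=|x|_p$ and $g=\delta_0$. Since $0<(f*\theta_k)(0)\le p^{-k}$, we get $h=0$. But $0$ lies in the support of both factors, so the proposition is false. Its proof identifies the product of distributions with their product in the Colombeau algebra. In this example the latter is not zero, because $(f*\theta_k)\theta_k$ is nonzero at $0$ for every $k$.

The proposition is used in \cite[Section 8]{Shi} to conclude that
\[
\Qp\setminus\{0\}\subset\mathcal Z_{\mu*\mu_-}\cup\mathcal Z_{\widehat{\delta_\Lambda}},
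\]
where $\mu_-$ is the reflection of $\mu$ and $\delta_\Lambda$ is the counting measure on $\Lambda$. For a measure of full support from Theorem~\ref{A}, both sets on the right are empty. The first is empty because $\mu*\mu_-$ has full support. For the second, the value of $\widehat{\delta_\Lambda}$ on the indicator of $x+p^k\Zp$ is $p^{-k}\sum_{\lambda\in\Lambda\cap G_k}\overline{\chi(\lambda x)}$. These sums gain one unimodular term at a time, so they cannot vanish for all large $k$.

\subsection*{The dimension formulas}
Proposition 1.2 of \cite{Shi} deduces two formulas from the Claim. One says that the Beurling dimension of a spectrum equals the upper entropy dimension of $\mu$. The other says that the Hausdorff dimension of $\mu$ equals its lower entropy dimension. Here the entropy dimensions are the upper and lower limits of $-\frac1k\sum_B\mu(B)\log_p\mu(B)$, summed over the balls of level $k$. Both formulas fail.

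For the first, put all the weight on $\Zp$ in the proof of Theorem~\ref{A}. By \eqref{close}, $\log_p\mu(B)=-k+o(k)$ uniformly over the balls $B\subset\Zp$ of level $k$. So $\mu$ has entropy dimension $1$. But a ball of radius $p^k\ge1$ contains at most $k+1$ points of $\Lambda$, so $\Lambda$ has Beurling dimension $0$.

For the second, apply Proposition~\ref{P} with $k_n=(n+1)^2$ and $\lambda_n=p^{-k_n}$. Let $\rho$ be the law of $\sum_{i\ge0}x_ip^i$, where $x_0$ is $0$ or $1$ with probability $1/2$ each. Given $x_0=0$, the other digits are independent and uniform. Given $x_0=1$, the digits in positions $k_n-2$ and $k_n-1$ ($n\ge1$) are independent and uniform, and the rest are zero.

Conditionally on the digits below position $k_n-2$, the value of $u_n$ is uniform on a rotated copy of the $p^2$-th roots of unity. So \eqref{hyp} holds. By \eqref{close}, a level-$k$ ball $B$ of positive mass has $\log_p\mu(B)=-k+o(k)$ if $B\subset p\Zp$, and $\log_p\mu(B)=o(k)$ if $B\subset1+p\Zp$, uniformly in $B$. Thus $\mu$ has local dimension $1$ on half of its mass and $0$ on the other half. Its lower and upper Hausdorff dimensions are $0$ and $1$, while its entropy dimension is $1/2$.

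\end{document}
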